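# Separating Mutation, Call-by-Need and Call-by-Value Off-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pippenger proved that pure call-by-value programs can be slower than programs with mutation by a logarithmic factor, provided that they must produce their output *on-line*. We remove this proviso. We give a predicate on finite lists of atoms that is decidable in time $O(n)$ with mutation, while every pure program needs time $\Omega(n\log n)$, even if it mixes call-by-name, call-by-value and recursive call-by-need. A second predicate is decidable in time $O(n)$ by call-by-need, but needs time $\Omega(n\log n)$ under any mixture of call-by-name and call-by-value. Both lower bounds are tight. The whole input is available from the start, and the output is one bit. The proofs take place in a single framework, which distinguishes persistent memory cells from those that evaluation consumes.

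## 1 Introduction

A purely functional program creates new data but never assigns to old data. It can imitate assignments by keeping its memory in a balanced tree, at the price of a logarithmic factor. A basic question about functional languages is whether this price must sometimes be paid, and whether the answer depends on the evaluation strategy: **call-by-name (CBN)**, **call-by-value (CBV)** or **call-by-need**.

We study the question in the *symbolic* model of Pippenger [9]. Inputs are lists of atoms, which can be stored and compared for equality but not otherwise inspected. Data structures are linked, and there are no built-in arrays. This is the situation of a polymorphic function of type `Eq a => [a] -> Bool` written with algebraic data types.

**On-line and Off-line Computations.** A computation is *on-line* if each output must be produced before the next input is received. Pippenger found an on-line problem that takes linear time with mutation and $\Omega(n\log n)$ time in pure CBV. It consists in applying one permutation to successive batches of atoms. The timing requirement is essential to this example: a program that sees all the batches can transpose them, permute once, and transpose back. Bird, Jones and de Moor [3] showed that call-by-need can do this even on-line.

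Neither result concerns the ordinary, *off-line*, task of computing a function of a finite input. To our knowledge, it has remained open whether mutation, or laziness, gives any asymptotic advantage for such a task.

**Persistent and Consuming Cells.** Our framework resembles the tight typing approach of Kesner and Viso [7], whose multiplicative and exponential counters we adapt. They place several strategies in one framework, separate the constructors that persist from those that are consumed, count the consumptions, and transport the counters along encodings. We draw a similar distinction for memory cells instead of typing rules, which lets us treat cyclic sharing. CBN and CBV create only persistent cells. Call-by-need also creates suspensions that are consumed once. Mutation can reuse a cell indefinitely. We show that each difference is worth a logarithmic factor.

**Contributions.** We define one language containing the three strategies (Sec. 2) and encode it in a pointer machine (Sec. 3). We then introduce *chases* (Sec. 4), in which the outcome of one group of equality tests determines which atoms to test next. An adversary can withhold that outcome until the program has paid for it, and this replaces the on-line requirement. Two chases (Sec. 5 and 6) have the following deterministic worst-case complexities.

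| Predicate | Mutation | Call-by-need | CBV |
|---|---|---|---|
| Stride | $O(n)$ | $\Theta(n\log n)$ | $\Theta(n\log n)$ |
| Table | $O(n)$ | $O(n)$ | $\Theta(n\log n)$ |

The lower bounds also cover CBN.

**Related Work.** The closest results are the on-line separations of [9, 3]. Ben-Amram and Galil [2] earlier separated pointers from random access, for on-line simulations with incompressible data.

Several ingredients below have known ancestors. Counting pairs of items with a nearby common ancestor goes back to Chazelle's bounds for range reporting [5]. Section 6 adapts Pippenger's counting of instruction sequences and the lazy transposition of [3]. Pointer chasing is a classical way of forcing adaptivity [8]. Quantitative and tight types were developed in [4, 1], and the persistent/consuming distinction is due to Kesner and Vial [6]. Our proofs do not depend on theorems from these papers.

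## 2 Call-by-Name, Call-by-Value and Call-by-Need

We write $[k]$ for $\{0,\dots,k-1\}$ and take logarithms in base 2. Terms are given by the following grammar, where $K$ ranges over data constructors:

$$
\begin{aligned}
t,u ::={}& x \mid f \mid \lambda x.t \mid t\,x \mid K(\vec x) \mid \mathtt{case}\ t\ \mathtt{of}\ \{K_i(\vec x_i)\Rightarrow u_i\}_i \mid \mathtt{eq}(x,y)\\
\mid{}& \mathtt{val}\ x=t\ \mathtt{in}\ u \mid \mathtt{name}\ x=t\ \mathtt{in}\ u \mid \mathtt{need}\ \vec x=\vec t\ \mathtt{in}\ u .
\end{aligned}
$$

A **program** $P$ is a finite set of closed, mutually recursive definitions $f=\lambda x.t$, one of which is `main`. The binder `need` is recursive, so it can build cyclic data. The other two binders are not. A general application $t\,u$ is expressed by binding $u$ to a variable, and the choice of binder determines the strategy. The operands of `eq` are first evaluated using `val`.

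**Evaluation.** We use an environment machine in the style of Sestoft [12]. An environment $\rho$ maps the variables in scope to locations. A *value* is an atom, a closure $(\lambda x.t,\rho)$, or a constructor applied to locations. A location holds a value, a by-name or by-need suspension $(t,\rho)$, or a black hole $\bullet$. The machine has a stack, and either evaluates a term or returns a value.

| Evaluating in $\rho$ | Transition |
|---|---|
| $f$, $\lambda x.t$, $K(\vec x)$, $\mathtt{eq}(x,y)$ | return the corresponding value |
| $t\,x$ | push $\mathsf{arg}(\rho(x))$, evaluate $t$ |
| `case` $t$ `of` $A$ | push $(A,\rho)$, evaluate $t$ |
| `val` $x=t$ `in` $u$ | push $(x,u,\rho)$, evaluate $t$ |
| `name` or `need` binding | bind new locations holding suspensions, evaluate the body |
| $x$ holding a value | return the value |
| $x$ holding a by-name suspension | evaluate the suspension (**e-step**) |
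| $x$ holding a by-need suspension | replace it by $\bullet$, push $\mathsf{upd}(\rho(x))$, evaluate the suspension |

| Returning $v$ to frame | Transition, after popping the frame |
|---|---|
| $\mathsf{arg}(l)$, with $v=(\lambda x.t,\rho)$ | evaluate $t$ in $\rho[x\mapsto l]$ (**m-step**) |
| $(A,\rho)$ | evaluate the branch of $A$ matching $v$ |
| $(x,u,\rho)$ | bind $x$ to a new location holding $v$, evaluate $u$ |
| $\mathsf{upd}(l)$ | store $v$ in $l$, return $v$ |

A run evaluates `main` with the input list as the only argument on the stack. It ends by returning a Boolean to the empty stack. Its **counters** $(m,e)$ are its numbers of m-steps and e-steps, and its **cost** is $m+e$. Without `name`, the cost is just the number of $\beta$-steps.

The remaining transitions are accounted for by these counters (cf. [10]). Let $|P|$ count the subterm occurrences of $P$, including the initial occurrence of `main`.

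**Lemma 1.** *A run of $P$ with counters $(m,e)$ has at most $2|P|(m+e+1)+1$ transitions.*

*Proof.* Start an *activation* at the beginning of the run and at every m-step and e-step. Terms placed in frames and by-need suspensions belong to the activation that placed them.

In one activation, each subterm occurrence is evaluated at most once. This holds for the occurrence that starts the activation. Any other occurrence is evaluated as a result of the transition on its parent. This happens immediately, or through a frame or by-need suspension created by that transition. A frame is popped at most once and a by-need suspension is entered at most once, so the claim follows by induction on the depth of the occurrence.

Hence there are at most $|P|(m+e+1)$ evaluating transitions. Each pushes at most one frame, and each returning transition pops one. ∎

## 3 A Unified Framework

A **heap** is a finite directed graph with two kinds of nodes. There is one **leaf** for each of the $n$ input positions, carrying the atom at that position. A **cell** has a label and two fields, each pointing to a node. The initial heap is the input list, with $n$ leaves and $n+1$ cells.

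A **machine** has a fixed number $g$ of registers, initially pointing to the head of the list. In one step it can:

- copy a register, or *load* a field of the cell in a register into a register;
- *allocate* a cell, or *overwrite* the cell in a register, taking the new fields from registers;
- observe a label (all leaves show the same special label), or whether two registers hold the same cell;
- *test* whether the leaves in two registers carry equal atoms;
- halt with a Boolean answer.

A **configuration** consists of a heap and the contents of the registers. For upper bounds we use finite control and finitely many labels. This gives impure Lisp, or Schönhage's machine [11] with atoms. For lower bounds, labels are arbitrary and the next instruction may be any function of the previous answers. Thus arithmetic and all other control computations are free.

A machine is **$b$-consuming** if no run overwrites any one cell more than $b$ times. It is **persistent** if it is $0$-consuming.

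**Proposition 2 (Encoding).** *Every program is simulated by a $3$-consuming machine that takes $O(n+m+e)$ steps for a run with counters $(m,e)$. If the program does not use `need`, the machine is persistent.*

*Proof.* Represent a location by one cell pointing to its content, and an atom by its leaf. An environment has at most $|P|$ entries. Hence every environment, value, suspension and frame is a tree of boundedly many cells above locations or leaves. These trees are never modified. The stack is a linked list, also never modified.

Only the location of a `need` binding is overwritten. This happens once to tie the recursion, at most once to store $\bullet$, and at most once to store a value.

Converting the input takes $O(n)$ steps without overwriting, and each transition takes $O(1)$ steps. Lemma 1 concludes. ∎

## 4 Chases

Fix a parameter $q$. A **probe** is a sequence of $2kq$ input positions, paired consecutively and divided into $k$ **segments** of $q$ pairs each. A **hit** is a pair of the probe whose atoms are equal. A segment with exactly one hit **spells** a digit in $[q]$, namely the index of that hit.

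A **chase** moves through states, each of which determines a probe. If the current probe has exactly one hit in total, the chase accepts. Certain patterns with several hits spell the next state. In all other cases, including that of no hit, it rejects. It also rejects when it would exceed a specified budget.

**The Adversary.** Consider a machine deciding a chase, and let $q$ be large. The adversary simulates the machine while maintaining a matching $E$ on the input positions and a set of **closed** pairs containing $E$. A test of two different leaves is answered positively if and only if their pair is in $E$. That pair then becomes closed.

A pair is **open** if it is not closed and neither of its ends is matched in $E$. An **extension** is a matching obtained by adding zero or more open pairs to $E$. We identify a matching with an input in which matched positions carry equal atoms and there are no other equalities. All answers given so far are correct for every extension. So the simulation is always an initial part of a real run.

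A probe is **playable** if its positions are distinct, none of its pairs is in $E$, and at most $q/4$ of its pairs are not open. A **round** starts from a state whose probe is playable, and which the chase reaches within its budget on every extension. The adversary lets the machine run until it has tested, during this round,
$$h=\lfloor q/4\rfloor$$
different pairs of the probe. It then **commits**: it adds some open pairs of the probe to $E$ and closes all pairs of the probe.

**Lemma 3 (Rounds).**

1. *The machine cannot halt before the round ends.*
2. *Just before the commitment, every segment has at least $q/2$ open pairs.*
3. *After the commitment, on every extension, the chase reaches this probe and its hits are exactly the added pairs.*

*Proof.* The matching $E$ does not change before the commitment. So at most $q/4+h\le q/2$ pairs of the probe are not open, which gives (2).

Suppose the machine halts during the round, and let $p$ be an open pair of the probe. The machine gives the same answer on the extensions $E$ and $E\cup\{p\}$. The probe has no hit on the first and exactly one on the second. The chase therefore rejects the first and accepts the second, a contradiction. This gives (1).

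Every extension after the commitment was an extension before it, and an extension adds no closed pair. This gives (3). ∎

The adversary thus chooses the next state *after* the machine has worked on the current probe, with at least $q/2$ choices for each digit. It remains to find an expensive choice.

## 5 Mutation versus Call-by-Need

Let $q=\lfloor n^{1/10}\rfloor$, $V=q^5$ and $\ell=30q$. Inputs with $q<2$ are rejected. Read the first $V^2$ atoms as a matrix with $V$ rows of length $V$, and ignore the rest.

The chase **Stride** has states $(a,\alpha,\beta)\in[V]^3$ and starts at $(0,1,0)$. The probe of a state consists of the positions
$$\beta+j\alpha \bmod V\qquad(j\in[\ell])$$
of row $a$. It has 15 segments. Since five digits name an element of $[V]$, there are two ways to continue.

- If each of the first ten segments has exactly one hit and the last five have none, the digits give the new $\alpha,\beta$. The row is unchanged.
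- If each of the fifteen segments has exactly one hit, the digits give the new $\alpha,\beta,a$. This is a *row change*.

The budget is $V^2/q$ probes and $V$ row changes.

**Upper Bounds.** With mutation, one addressing structure serves all the rows.

**Lemma 4.** *Stride is decided in $O(n)$ steps by a machine with finite control, and at cost $O(n\log n)$ by a CBV or call-by-need program.*

*Proof.* The machine finds $q$ by counting the input in binary. It allocates a *buffer* of $V$ cells, which point to the leaves of the current row. It also allocates a *grid* of $V^2$ cells. Grid cell $(\alpha,i)$ points to buffer cell $i$ and to grid cell $(\alpha,i+\alpha\bmod V)$. For each $\alpha$, these links are set in $O(V)$ steps by moving two cursors, at distance $\alpha$, around a circular list.

Index the grid by ten levels of nested lists of length $q$, and the rows by five levels. The whole construction takes $O(V^2)$ steps. A grid cell or a row is then found from its digits in $O(q)$ steps.

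A probe follows $\ell$ grid links from $(\alpha,\beta)$ and takes $O(q)$ steps. A row change overwrites the buffer and takes $O(V)$ steps. By the budget, the total is $O(n)$.

A pure program instead keeps the matrix in a balanced tree and computes indices in binary. It fetches at most $\ell V^2/q=O(n)$ atoms, at cost $O(\log n)$ each, under either strategy. ∎

**Lower Bound.** For an integer $D\ge1$, call two distinct leaves **near** in a configuration if some cell reaches both by paths of length less than $D$.

**Lemma 5 (Consumption).** *During $T$ steps of a run of a $b$-consuming machine, at most $(n+1+T)(2b+2)^{2D}$ pairs of leaves are ever near.*

*Proof.* Superimpose all the heaps of the run. The resulting graph has at most $n+1+T$ cells. Each cell has had at most $b+1$ contents, so its out-degree is at most $2b+2$. It therefore reaches at most $(2b+2)^D$ nodes by paths of length less than $D$. Every pair that is ever near lies in one of these sets. ∎

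**Lemma 6 (Distance).** *Let $L$ be a set of leaves, no two of which are near in a configuration $C$. A machine starting from $C$ needs at least $(|L|-g)D$ steps for every leaf of $L$ to appear in a register.*

*Proof.* Consider the nodes of $C$ that appear in registers. Those present initially are *roots*. Any other such node first appears through a load. The cell it is loaded from has not been allocated or overwritten since $C$, for otherwise the node would already have been in a register. Make that cell its parent. This defines a forest of edges of $C$, with at most $g$ roots, and each step adds at most one node.

The members of $L$ at depth less than $D$ have different roots, since no two are near. So there are at most $g$ of them. For each remaining member, take the last $D$ nodes of the path leading to it. These sets contain no root. They are pairwise disjoint, since a shared node would make two members of $L$ near. ∎

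**Theorem 7.** *For every constant $b$, every $b$-consuming machine deciding Stride takes $\Omega(n\log n)$ steps in the worst case.*

*Proof.* Let $n$ be large, and let $T$ be the worst-case number of steps at length $n$. We may assume $T\le n\log n$. Note that $n=\Theta(V^2)$. Let $D$ be the largest integer with $(2b+2)^{2D}\le\sqrt q$, so that $D=\Theta(\log n)$.

The adversary starts with no closed pairs. It plays $\lfloor V/100\rfloor$ *sessions*, each in a different row and each of at most $V/q$ rounds. This respects the budget. The first probe is playable.

*Spoiled pairs.* A pair of distinct positions in one row is *spoiled* if it is closed, or if its leaves have been near at some time so far. When choosing a commitment, we already count the pairs of the current probe as closed. By Lemma 5, the number of spoiled pairs never exceeds
$$(n+1+T)\sqrt q+T+15V^2=O(V^2\sqrt q\log q).$$
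A row is *heavy* if it contains more than $Vq$ spoiled pairs, and *light* otherwise. A heavy row stays heavy. Hence only $O(V\log q/\sqrt q)=o(V)$ rows ever become heavy.

*Good progressions.* Call $(\alpha,\beta)$ *good* for a row if its $\ell$ positions are distinct, no two of them form a spoiled pair, and at most $q/8$ of them are matched in $E$. We claim that in a light row all but $O(V^2/q)$ choices are good.

Given $j<j'<\ell$ and positions $u,u'$, the system
$$\beta+j\alpha\equiv u,\qquad \beta+j'\alpha\equiv u'\pmod V$$
has at most $\gcd(j'-j,V)\le\ell$ solutions. So a given pair of positions occurs in at most $\ell^3$ progressions, and a given position is repeated in at most $\ell^3$. The first two conditions therefore exclude at most
$$(Vq+V)\ell^3=O(Vq^4)=O(V^2/q)$$
choices.

A round matches at most 30 positions, all in its own row. So a row has at most $30V/q$ matched positions. For uniform $(\alpha,\beta)$, each term of the progression is uniform, and the expected number of matched terms is at most $30\ell/q=900$. By Markov's inequality, the third condition excludes a fraction at most $7200/q$. This proves the claim.

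*The strategy.* At the end of a round, the adversary continues the session if its row is light and fewer than $V/q$ rounds have been played in it. Otherwise it starts the next session, if any, in a light unused row. Such a row can be spelled: Lemma 3 offers at least $(q/2)^5=V/32$ rows, of which at most $V/100+o(V)$ are used or heavy.

In either case, Lemma 3 offers at least $V^2/2^{10}$ choices of $(\alpha,\beta)$. By the claim, one of them is good for the chosen row, and the adversary commits to the corresponding hits. The new probe has distinct positions, no closed pair, and at most $q/8+30\le q/4$ matched positions. So it is playable.

*The cost.* In every round but the first, no two leaves of the probe are near when the round starts. The machine tests $h$ disjoint pairs of them, so by Lemma 6 the round takes at least $(2h-g)D$ steps. A session has fewer than $V/q$ rounds only if its row becomes heavy. Therefore
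$$T\ \ge\ \Big(\big(\tfrac V{100}-o(V)\big)\tfrac Vq-1\Big)(2h-g)D\ =\ \Omega(V^2D)\ =\ \Omega(n\log n).\qquad∎$$

Proposition 2 and Lemma 4 now give the first separation.

**Corollary 8.** *Stride is decidable in linear time with mutation. Every program deciding it has worst-case cost $\Omega(n\log n)$, whichever binders it uses, and this bound is attained.*

## 6 Call-by-Need versus Call-by-Value

Now let $q$ be the largest integer with $78q^3\le n$, and put $V=6q$. Inputs with $q<2$ are rejected.

The first $72q^3$ atoms are read in consecutive pairs, an equal pair denoting 1 and an unequal pair denoting 0. These bits form $q$ matrices of size $V\times V$. Matrix $y$ defines a **table** $\sigma_y:[V]\to[V]$, where $\sigma_y(j)$ is the position of the first 1 in its $j$-th line, or 0 if there is none. The next $6q^3$ atoms form $q^2$ **rows** of length $V$. The rest is ignored.

The chase **Table** has states $(a,y)\in[q^2]\times[q]$ and starts at $(0,0)$. The probe of a state consists of positions $\sigma_y(0),\dots,\sigma_y(V-1)$ of row $a$. It has three segments. If each has exactly one hit, the first two digits give the new $a$ and the third gives the new $y$. The budget is $q^2$ probes.

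**Upper Bounds.** We turn each table into a stream transformer, using the transposition of [3].

**Lemma 9.** *Table is decided at cost $O(n)$ by a call-by-need program, and at cost $O(n\log n)$ by a CBV program.*

*Proof.* We use Haskell notation, with every binding by need. Parsing the input costs $O(n)$. We store the rows in a $q\times q$ nested list, and build lists `uq` and `uV` of lengths $q$ and $V$. The function `select t xs` lists the elements of `xs` in the order given by table `t`, at cost $O(V^2)$.

```haskell
cols []    s = []
cols (_:u) s = map head s : cols u (map tail s)
rows ss      = map head ss : rows (map tail ss)
serve t s    = rows (select t (cols uV (catMaybes s)))
requests (Ask r rest) = r : requests rest

-- one recursive binding inside main
servers = zipWith serve tables (cols uq (requests trace))
trace   = loop budget (0,0) servers
```

The last argument of `loop` is a list of $q$ response streams. With its budget exhausted, `loop` returns `Done False`. Otherwise, in state $(a,y)$, it returns `Ask r rest`. The request `r` is a list of length $q$, containing `Just` row $a$ at position $y$ and `Nothing` elsewhere.

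The suspension `rest` takes the head of response stream $y$ and compares its atoms in pairs. It then returns `Done` with the answer, or calls `loop` on the next state, with stream $y$ replaced by its tail. The main function walks along `trace` to its `Done`.

Suppose request $i$ is the $j$-th one addressed to $y$. The $j$-th response of server $y$ is then the required probe, and it depends only on the first $i$ requests. Their `Ask` constructors exist before the corresponding `rest` is entered. So no black hole is entered, and the program follows the chase.

Since suspensions are shared, each `select` is computed at most once, for a total of $O(qV^2)$. Distributing and filtering requests uses $O(q)$ streams. Each is forced for at most $q^2$ elements, at constant cost per element. A server that answers $j$ requests spends $O(Vj)$ in `cols` and `rows` after its setup. The loop spends $O(q)$ per probe. The total is $O(q^3)=O(n)$.

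The CBV program converts the tables to lists of binary indices. For each probe it puts the row in a balanced tree and performs $V$ lookups. This costs $O(q^3\log q)$ in all. ∎

**Lower Bound.** Put $D=\lfloor(\log q)/8\rfloor$. Fix a configuration and a row. The **pattern** of a node is the partial map from binary words of length less than $D$ to $[V]$ that sends $w$ to $i$ when following the fields $w$ from that node leads to leaf $i$ of the row. The **profile** of the row is the set of nonempty patterns of nodes.

A profile is **small** if it has at most $q^{3/2}$ members. There are at most $(V+1)^{2^D}$ patterns, so the number of small profiles is
$$2^{O(q^{13/8}\log q)}=2^{o(q^2)}.\tag{1}$$

**Lemma 10 (Persistence).** *There is a constant $\gamma$, depending only on $g$, such that the following holds for large $q$. For every small profile $\Pi$ and every $\tau\ge q$ there is a family $\mathcal F(\Pi,\tau)$ of at most $2^{\gamma\tau}$ sets, each of at most $\tau$ pairs from $[V]$. Whenever a persistent machine runs for at most $\tau$ steps from a configuration in which a row has profile $\Pi$, the set of pairs it tests within that row belongs to $\mathcal F(\Pi,\tau)$.*

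*Proof.* It suffices to describe the tested set in $O(\tau)$ bits, given $\Pi$. First record the instructions executed, omitting labels. This takes $O(\tau)$ bits.

Execute these instructions symbolically. Each register holds either a newly allocated cell, whose fields are known symbolically, or an *address* $(r,w)$. This address denotes the node reached along $w$ from the initial content of register $r$. No cell is overwritten, so a load from $(r,w)$ yields $(r,w0)$ or $(r,w1)$. The addresses that occur thus form a forest with $g$ roots and at most $g+\tau$ vertices. Different addresses may denote the same node.

Choose a residue modulo $D$ that is least frequent among the depths of these vertices. Mark the roots and all vertices whose depth has that residue. At most $g+(g+\tau)/D$ vertices are marked, and every vertex lies at distance less than $D$ below a marked one.

Record the residue and the pattern of each marked vertex. A pattern is empty or belongs to $\Pi$, so it takes $O(\log q)$ bits. The total is again $O(\tau)$. The record determines, for every address, whether it denotes a leaf of the row, and which one. Hence it determines the tested set. ∎

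Fix
$$\tau=\left\lfloor \frac{q\log q}{8(\gamma+1)}\right\rfloor .$$
For a permutation $\sigma_y$, let $M_y$ be the perfect matching of $[V]$ with pairs $\{\sigma_y(2j),\sigma_y(2j+1)\}$. Call $y$ **cheap** for $\Pi$ if some member of $\mathcal F(\Pi,\tau)$ contains at least $h$ pairs of $M_y$.

**Lemma 11 (Hard Tables).** *For large $q$ there are permutations $\sigma_0,\dots,\sigma_{q-1}$ such that:*

1. *for every small profile, fewer than $q/4$ indices are cheap;*
2. *every pair from $[V]$ belongs to at most $q^{1/4}$ of the matchings $M_y$.*

*Proof.* Choose the permutations independently and uniformly. The probability that $M_y$ contains $h$ given distinct pairs is at most
$$\prod_{i<h}(6q-2i-1)^{-1}\le q^{-h}.$$
A member of $\mathcal F(\Pi,\tau)$ has at most $2^\tau$ subsets. So $y$ is cheap for a fixed $\Pi$ with probability at most
$$2^{(\gamma+1)\tau}q^{-h}\le q^{q/8-\lfloor q/4\rfloor}\le2^{-q}.$$
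By independence, at least $q/4$ indices are cheap for $\Pi$ with probability at most $2^q\,2^{-q^2/4}$. By equation (1) and a union bound, the first property fails with probability $o(1)$.

A fixed pair lies in at least $j$ matchings with probability at most $q^j(6q-1)^{-j}\le5^{-j}$. Taking $j=\lceil q^{1/4}\rceil$ and summing over the $O(q^2)$ pairs, the second property also fails with probability $o(1)$. ∎

**Theorem 12.** *Every persistent machine deciding Table takes $\Omega(n\log n)$ steps in the worst case.*

*Proof.* Let $n$ be large, and assume again that the worst-case number of steps satisfies $T\le n\log n$. The adversary fixes the tables of Lemma 11. It closes all pairs encoding their bits, and puts those encoding 1 in $E$. It then plays $\lfloor q^2/8\rfloor$ rounds, each in a different row. The first probe is playable.

The *weight* of a row is the number of nodes with a nonempty pattern for it, plus the number of closed pairs inside it. A node has a nonempty pattern for fewer than $2^D$ rows. So the total weight is always at most
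$$(2n+1+T)2^D+T+3q^3=O(q^{25/8}\log q).$$
Call a row *light* if its weight is at most $q^{3/2}$. At any time, all but $o(q^2)$ rows are light.

At the end of a round, Lemma 3 offers at least $q^2/4$ rows. The adversary chooses one that is light and unused. Its profile $\Pi$ is small, and none of its positions is matched.

By the second property of Lemma 11, at most
$$\frac{q^{3/2}\,q^{1/4}}{q/4}=4q^{3/4}$$
of the matchings $M_y$ contain more than $q/4$ closed pairs of this row. By the first property, fewer than $q/4$ indices are cheap for $\Pi$. Lemma 3 offers at least $q/2$ indices, so the adversary can commit to an index $y$ with neither defect. The commitment affects only the previous row, so the new probe is playable.

In the next round the machine tests $h$ pairs of $M_y$. If this took at most $\tau$ steps, Lemma 10 would make $y$ cheap for $\Pi$. So every round but the first takes more than $\tau$ steps, and
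$$T\ \ge\ (\lfloor q^2/8\rfloor-1)\,\tau\ =\ \Omega(q^3\log q)\ =\ \Omega(n\log n).\qquad∎$$

Proposition 2 and Lemma 9 give the second separation.

**Corollary 13.** *Table is decidable at linear cost by call-by-need. Every program deciding it without `need` has worst-case cost $\Omega(n\log n)$, and a CBV program attains this bound.*

## 7 Conclusion

The logarithmic cost of purity does not depend on the timing of input and output. It already occurs for Boolean-valued functions of a finite list of atoms, both between mutation and call-by-need, and between call-by-need and CBV. The two gaps reflect how often a cell can change: without limit, a bounded number of times, or never.

Some questions remain. Our adversary is deterministic, so randomized programs need a further argument. It also uses equality tests in an essential way, and we do not know whether an off-line gap exists for programs that can only move atoms. Finally, we have kept Pippenger's assumption that inputs are symbolic. Pure programs simulate multitape Turing machines with constant overhead, so an analogue of Corollary 8 for bit strings would also separate linear time on pointer machines from linear time on Turing machines.
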